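# The formal group of a 4-regular graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Martin sequence of a 4-regular graph $F$ is extracted from the Martin polynomials of the graphs obtained by multiplying the edges of $F$. We show that an explicit normalization of this sequence is the logarithm of a formal group law, and that it gives a closed formula for the $c_2$ invariant of $F-v$ over every finite field. This solves a problem left open by Panzer and Yeats, who treated prime fields. We deduce that the Feynman period of a primitive graph, known in any infinite set of dimensions, determines its $c_2$ invariant at all prime powers.

Mathematics Subject Classification. 05C31, 11G25, 14L05, 81Q30

## 1. Introduction

A transition at a vertex of even degree is a pairing of the half-edges at that vertex. A choice of one transition at every vertex divides the edges into closed trails, and the Martin polynomial [LV, Ma] counts these choices by the number of trails. For a 4-regular graph $F$, Traldi [Tr] obtained this polynomial from a parametrized Tutte polynomial of a binary matroid on the transitions. He also showed that the matroid determines $F$ if every edge cut with fewer than six edges isolates a vertex. These highly connected graphs are the ones that carry the Feynman periods of $\phi^4$ theory [S1]. In this paper we show that Martin polynomials also carry arithmetic information about them, over all finite fields.

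The *Martin invariant* $\mathsf M(F)$ is a normalized derivative of the Martin polynomial [BG, PY]. For a regular graph of even degree with at least three vertices, it is $0$ if there is a loop, and $1$ if there are three vertices and no loop. Otherwise it is the sum of the invariants of the detachments along all transitions at any one vertex. Let $F^{[r]}$ be obtained by replacing each edge of $F$ with $r$ parallel edges. The *Martin sequence* of $F$ is $\mathsf M(F^{[1]}),\mathsf M(F^{[2]}),\dots$

Call a graph $G$ *logarithmic* if it is simple and connected, has minimum degree at least 3, and has $h+1$ vertices and $N=2h$ edges for some $h$. If $F$ is simple and 4-regular and $F-v$ is connected, then $F-v$ is logarithmic. For a list of variables $x_1,\dots,x_M$, we write $\langle P\rangle^r$ for the coefficient of $(x_1\cdots x_M)^r$ in $P$, with a subscript to name the list when necessary. Put
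$$\Psi_G=\sum_{T}\prod_{e\notin T}x_e,\qquad d_G(r)=\langle\Psi_G^{2r}\rangle^r,$$
where $T$ runs over the spanning trees of $G$. Panzer and Yeats [PY] proved that $\mathsf M(F^{[r]})$ counts the partitions of the edges of $(F-v)^{[r]}$ into spanning trees. Equivalently,
$$d_{F-v}(r)=\frac{(2r)!}{(r!)^N}\,\mathsf M(F^{[r]}).$$
A nonzero Martin sequence determines $N$ through its rate of growth, so it determines $d_{F-v}$.

For a prime power $q$, the number of zeros of $\Psi_G$ in $\mathbb F_q^N$ is divisible by $q^2$. The quotient, taken modulo $q$, is Schnetz's invariant $c_2^{(q)}(G)$ [S2]. Brown and Schnetz [BS] used it to find a K3 surface in $\phi^4$ theory, and they conjectured that it is determined by the Feynman period. For simple 4-regular $F$ with at least six vertices and $p$ prime, Panzer and Yeats proved that
$$c_2^{(p)}(F-v)\equiv \mathsf M(F^{[p-1]})/3p \pmod p .$$
They left open whether the Martin sequence determines $c_2^{(q)}$ for other $q$, and described this as work in progress with Brown. The obstacle is that extracting one coefficient, in the manner of Chevalley and Warning, counts points only modulo $p$. Esipova and Yeats [EY] obtained a relation modulo $p$ in this way, and explained why the method does not reach the modulus $q$.

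The solution uses several terms of the sequence together. Define
$$a_G(n)=\frac{(2n-1)(4n-1)}{3n^2}\,d_G(n-1),\qquad A_p(t)=\sum_{s\ge0}a_G(p^s)\,t^s .$$
For a power series $B$ with constant term 1, let $\pi_k(B)$ be the coefficient of $t^k$ in $tB'(t)/B(t)$.

**Theorem 1.** *Let $G$ be logarithmic and let $p$ be any prime. Then $A_p$ has coefficients in $\mathbb Z_{(p)}$, and for every $q=p^k$,*
$$c_2^{(q)}(G)\equiv-\pi_k(A_p)\pmod q .$$
*In particular, the Martin sequence of a simple 4-regular graph $F$ determines $c_2^{(q)}(F-v)$ for every prime power $q$.*

(If $F-v$ is disconnected then $\Psi_{F-v}=0$, and the formula is trivial.) The case $k=1$ is the congruence of Panzer and Yeats. The next case is
$$c_2^{(p^2)}(G)\equiv a_G(p)^2-2a_G(p^2)\pmod{p^2}.$$
For instance, $a_{K_4}$ begins $1,21,1540,172725$, and $21^2-2\cdot172725\equiv-1 \pmod 4$.

Theorem 1 applies to any two graphs with the same Martin sequence, whether or not a known operation relates them. Among its special cases are the invariance of $c_2^{(q)}$ under the twists and dualities of [PY], and its independence of $v$, which is [BS, Conjecture 4].

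Behind the formula is a system of congruences of Atkin–Swinnerton-Dyer type.

**Theorem 2.** *Let $G$ be logarithmic, and write $1/A_p(t)=\sum_j\gamma_jt^j$. Then $p^{j-1}$ divides $\gamma_j$ for $j\geq1$, the numbers $3a_G(n)$ are integers, and*
$$\sum_{j=0}^s\gamma_j\cdot3a_G(mp^{s-j})\equiv0\pmod{p^s}\qquad(m\ge1,\ s\ge0).$$
*Consequently $\sum_{n\ge1}a_G(n)t^n/n$ is the logarithm of a formal group law over $\mathbb Z[1/3]$.*

A logarithmic graph is *primitive* if each nonempty proper edge set $\gamma$ has $|\gamma|>2h(\gamma)$, where $h(\gamma)$ is its cycle rank. For a primitive graph and $D>0$, set
$$\mathcal P_G(D)=\int_{\mathbb R_{>0}^{N-1}}\left(\frac{x_1\cdots x_N}{\Psi_G^2}\right)^{D/4}\Bigg|_{x_N=1}\ \prod_{e<N}\frac{dx_e}{x_e}.$$
Up to Gamma factors, this is the Feynman period in dimension $D$ with propagator exponents $D/4$. The usual period is $\mathcal P_G(4)$. Conjecture 5 of [BS] asserts that equality of these usual periods forces equality of $c_2$ invariants. We prove that the analogous assertion can fail for a given pair of graphs in at most finitely many dimensions.

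**Theorem 3.** *Let $G$ and $G'$ be primitive. If $\mathcal P_G(D)=\mathcal P_{G'}(D)$ for infinitely many $D>0$, then $c_2^{(q)}(G)=c_2^{(q)}(G')$ for every prime power $q$.*

Sections 2 and 3 contain the $p$-adic tools. They adapt the work of Dwork, Stienstra [St], Mellit and Vlasenko [MV], and Vlasenko [V1, V2] on coefficients of powers of polynomials. Those results do not apply directly to $\Psi_G$, because $c_2$ is the third $q$-adic digit of the point count. Section 4 bridges this gap at a vertex of degree three. Such a vertex was used for $q=p$ in [PY], following a suggestion of Brown. Section 5 uses a second vertex to justify the division by 3 when $p=3$. The theorems are proved in Sections 6 and 7.

## 2. Ghost sequences

Fix a prime $p$. Our rings are polynomial rings over $\mathbb Z_{(p)}$, their localizations at the prime ideal $(p)$, and iterated Laurent series rings over these. Each has an endomorphism $\sigma$ that raises every variable to the $p$th power, and $\sigma f\equiv f^p \pmod p$. A congruence modulo $p^s$ between polynomials may be checked in any of the larger rings.

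**Definition 4.** A sequence $R=(R_s)_{s\ge0}$ is a *ghost sequence* if $R_s\equiv\sigma R_{s-1}\pmod{p^s}$ for all $s\ge1$. It is *negligible* if $R_0=0$ and these congruences hold modulo $p^{s+1}$. We write $R\approx R'$ if $R-R'$ is negligible.

Ghost sequences form a ring under termwise operations. Two examples with initial term $f$ are
$$[f]=(f^{p^s})_s\qquad\text{and}\qquad\tilde f=(\sigma^sf)_s.$$
A sequence is negligible exactly when it is $p$ times a ghost sequence with initial term $0$, so negligible sequences form an ideal.

By Dwork's lemma [Ha, §17.6], $R$ is a ghost sequence if and only if $R_s=\sum_{i\le s}p^iw_i^{p^{s-i}}$ for some elements $w_i$. Hence every ring homomorphism preserves ghost sequences and negligible sequences, whether or not it commutes with $\sigma$.

A ghost sequence with initial term $0$ has all its terms divisible by $p$. It follows from the definition that
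$$\text{a product of two ghost sequences with initial term }0\text{ is negligible.}\tag{1}$$
Thus, in a product with a factor whose initial term is $0$, we may replace any other factor by a ghost sequence with the same initial term.

For a ghost sequence $R$ in $K((y))$, let $R^-(w)$ be obtained by keeping the negative powers of $y$ and writing $w=1/y$. This is a ghost sequence in $K[w]$. Residues below are taken at $y=0$, term by term.

**Lemma 5.** *Let $P=\alpha+\beta y$ and $P'=\alpha'+\beta'y$, where $\alpha$ and $\alpha'$ are units of $K$.*

*(a) We have $\operatorname{Res}(R\,d\log P)=-R^-(-\beta/\alpha)$. This operation preserves ghost sequences and negligible sequences, and so does taking constant terms.*

*(b) For $R=[PP'/y]$,*
$$R^-(w)\approx[\alpha'][\alpha w+\beta]+[\alpha][\alpha'w+\beta']-[\alpha\alpha'w]-[\alpha'\beta]-[\alpha\beta'].$$

*(c) If $p$ is odd, then*
$$\operatorname{Res}\big([PP'/y]\,d\log(P/P')\big)\approx2[\beta\alpha'-\alpha\beta']-[\beta\alpha']+[\alpha\beta'].$$

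**Proof.** For (a), expand $d\log P$ as a geometric series, and note that substitution for $w$ is a homomorphism. For (b), put $\hat P=[\alpha]+[\beta][y]$ and define $\hat P'$ similarly. By (1),
$$[P][P']\approx[P]\hat P'+\hat P[P']-\hat P\hat P'.$$
Divide by $[y]$ and keep the negative powers. For (c), substitute $w=-\beta'/\alpha'$ and $w=-\beta/\alpha$ in (b) and subtract, using $[-f]=-[f]$. ∎

## 3. Counting points with coefficients

Let $g$ be a homogeneous polynomial of degree $M$ in $x_1,\dots,x_M$, possibly zero. Put
$$B_g(t)=\sum_{s\ge0}\langle g^{p^s-1}\rangle^{p^s-1}t^s,\qquad\Lambda=\mathbb Z_{(p)}[[pt]].$$
An element of $\Lambda$ with constant term 1 is a unit of $\Lambda$. Taking logarithmic derivatives of series with constant term 1 shows that
$$B_1/B_2\in\Lambda\quad\Longrightarrow\quad\pi_k(B_1)\equiv\pi_k(B_2)\pmod{p^k}.\tag{2}$$

We use twisted power series $\sum C_s\tau^s$, multiplied by the rule $\tau f=(\sigma f)\tau$. Let $\mathcal O$ be the subring in which $p^s$ divides $C_s$ for all $s$. A sequence $R$ is a ghost sequence exactly when $(1-\tau)\sum R_s\tau^s\in\mathcal O$. In particular, if $\mathbf B=\sum g^{p^s-1}\tau^s$, then
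$$\mathbf E:=(1-\tau)\,g\,\mathbf B\in\mathcal O,\tag{3}$$
and $\mathbf E$ has constant term $g$.

If $C$ is homogeneous of degree $M(p^i-1)$ and $U$ is any polynomial, then
$$\langle C\,\sigma^iU\rangle^{p^in-1}=\langle C\rangle^{p^i-1}\langle U\rangle^{n-1}.\tag{4}$$
Indeed, every exponent in a contributing monomial of $C$ is congruent to $-1$ modulo $p^i$. By degree, every such exponent is $p^i-1$.

The twisted series in which $C_s$ is homogeneous of degree $M(p^s-1)$ form a ring containing $\mathbf B^{\pm1}$. By (4), the map
$$\chi\Big(\sum C_s\tau^s\Big)=\sum\langle C_s\rangle^{p^s-1}t^s$$
is a homomorphism on this ring, and $\chi(\mathbf B)=B_g$.

**Lemma 6.** *If $g$ has integer coefficients and $q=p^k$, then*
$$\#\{\xi\in\mathbb F_q^M:g(\xi)\ne0\}\equiv(-1)^M\pi_k(B_g)\pmod q.$$

**Proof.** Let $\mathbb Z_q$ be the unramified extension of $\mathbb Z_p$ with residue field $\mathbb F_q$, and let $\mathcal X$ be the set of $\xi\in\mathbb Z_q^M$ with $\xi_i^q=\xi_i$ for all $i$. Reduction identifies $\mathcal X$ with $\mathbb F_q^M$. Twisted series act on functions $\varphi:\mathcal X\to\mathbb Z_q[[t]]$: polynomials act by multiplication, and $(\tau\varphi)(\xi)=t\varphi(\xi^p)$.

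Let $\mathcal X_1$ be the set where $g$ is a unit. Both $\mathcal X_1$ and its complement are invariant under $\xi\mapsto\xi^p$. On the complement, $p^s$ divides $g^{p^s-1}$. On $\mathcal X_1$ we have $\mathbf B=g^{-1}(1-\tau)^{-1}\mathbf E$. Therefore
$$\det\mathbf B=\det(1-\tau\mid\mathcal X_1)^{-1}\,\varepsilon(t),\qquad\varepsilon\in1+pt\,\mathbb Z_q[[pt]].$$
The $k$th power of $\xi\mapsto\xi^p$ is the identity, so $\pi_k(\det\mathbf B)\equiv|\mathcal X_1|\pmod q$.

Now write $\mathbf B^{-1}\sum_s s\,g^{p^s-1}\tau^s=\sum_s L_s\tau^s$. Jacobi's formula for the derivative of a determinant gives
$$\pi_k(\det\mathbf B)=\sum_{\xi\in\mathcal X}L_k(\xi).$$
The sum of a monomial over $\mathcal X$ vanishes modulo $q$ unless all its exponents are positive multiples of $q-1$. Since $L_k$ is homogeneous of degree $M(q-1)$, the displayed sum is congruent to $(-1)^M\langle L_k\rangle^{q-1}$. Applying $\chi$ shows that $\langle L_k\rangle^{q-1}=\pi_k(B_g)$. ∎

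The next lemma allows auxiliary variables $z$, which will let us avoid degenerate cases. A bar means that these variables have been set to zero.

**Lemma 7.** *Let $g\in\mathbb Z_{(p)}[x,z]$ be nonzero modulo $p$, with $\bar g$ homogeneous of degree $M$ in $x_1,\dots,x_M$ or zero.*

*(a) For $j\ge1$, the coefficient of $t^j$ in $1/B_{\bar g}$ is divisible by $p^{j-1}$.*

*(b) If $Y_s\in\mathbb Z_{(p)}[x,z]$ and $(gY_s)_s$ is a ghost sequence, then for every $m\ge1$,*
$$\sum_s\langle\bar Y_s\rangle^{mp^s-1}t^s\in B_{\bar g}\,\Lambda .$$

**Proof.** After localizing at $(p)$, the element $g$ is a unit, so the series $\mathbf E$ of (3) is a unit of $\mathcal O$. Thus $\mathbf B^{-1}=\mathbf E^{-1}(1-\tau)g$ has its $j$th coefficient divisible by $p^{j-1}$. These coefficients are polynomials. Set $z=0$ and apply $\chi$ to obtain (a).

For (b), let $\mathbf Y=\sum Y_s\tau^s$. The series
$$\mathbf U=\mathbf B^{-1}\mathbf Y=\mathbf E^{-1}(1-\tau)g\mathbf Y$$
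has polynomial coefficients $U_s$ and lies in $\mathcal O$. Set $z=0$ in $\mathbf Y=\mathbf B\mathbf U$ and use (4). The series in (b) is then $B_{\bar g}\sum_s\langle\bar U_s\rangle^{mp^s-1}t^s$, and $p^s$ divides $U_s$. ∎

## 4. A vertex of degree three

Write $e(y)=y_1y_2+y_1y_3+y_2y_3$. Let $x'=(x'_1,x'_2,x'_3)$ be the edge variables at a vertex of degree three in a logarithmic graph $G$. We use two facts from [BS, §3.2].

First, there are integer polynomials $f_0,f_1,f_2,f_3,f_{123}$ in the other $N-3$ variables such that
$$\Psi_G=f_0\,e(x')+(f_2+f_3)x'_1+(f_1+f_3)x'_2+(f_1+f_2)x'_3+f_{123},\tag{5}$$
and $f_0f_{123}=e(f)$, where $f=(f_1,f_2,f_3)$. Equivalently, $f_0\Psi_G=e(f_0x'+f)$. The polynomial $f_0$ is homogeneous of degree $h-2$, and $f_1,f_2,f_3$ are homogeneous of degree $h-1$.

Second, $c_2^{(q)}(G)$ is congruent modulo $q$ to the number of common zeros of $f_0$ and $f_3$ in $\mathbb F_q^{N-3}$.

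Each of $f_0,f_3$ has degree less than $N-3$, so by Ax's theorem [Ax] each has a number of zeros divisible by $q$. By inclusion and exclusion, $c_2^{(q)}(G)$ is congruent to the number of points where $f_0f_3\neq0$. As $N-3$ is odd, Lemma 6 gives
$$c_2^{(q)}(G)\equiv-\pi_k(B_{f_0f_3})\pmod q.\tag{6}$$

We must relate $B_{f_0f_3}$ to $A_p$. If $f_0\ne0$, expanding $e(f_0x'+f)^{2n-2}$ gives
$$\langle\Psi_G^{2n-2}\rangle_{x'}^{n-1}=f_0^{n-1}S_n(f),\tag{7}$$
where
$$S_n(f)=\sum_{i_1+i_2+i_3=n-1}(2n-2)!\prod_{b=1}^3\binom{n-1+i_b}{i_b}\frac{f_b^{i_b}}{(n-1-i_b)!}.$$
For the rest of this section $f_1,f_2,f_3$ are variables. Define
$$Y_n^{(b)}=\frac{2n-1}{n^2}\Big(n+f_b\frac{\partial}{\partial f_b}\Big)S_n\qquad(b=1,2,3).$$
Euler's identity explains the normalization of $a_G$:
$$Y_n^{(1)}+Y_n^{(2)}+Y_n^{(3)}=\frac{(2n-1)(4n-1)}{n^2}S_n.\tag{8}$$
The three summands are permuted along with the variables, and $Y_1^{(b)}=1$.

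**Lemma 8.** *The polynomials $Y_n^{(b)}$ have integer coefficients. For every $m\geq 1$, the sequence $(f_bY^{(b)}_{mp^s})_s$ is a ghost sequence.*

**Proof.** Take $b=3$. For $i+j+l=n$, substitution shows that the coefficient of $f_1^if_2^jf_3^l$ in $f_3Y_n^{(3)}$ is
$$W(i,j,l)=\tfrac12\,C\,\mu_i\,\mu_j\,\mu'_l,$$
where
$$C=\frac{(2n)!}{(n-i)!\,(n-j)!\,(n-l)!},\qquad \mu_a=\frac{n-a}{n+a}\binom{n+a}{a},\qquad\mu'_a=\frac{a}{n+a}\binom{n+a}{a}.$$
Both $\mu'_a=\binom{n+a-1}{n}$ and $\mu_a=\binom{n+a}a-2\mu'_a$ are integers. The multinomial coefficient $C$ is even by Kummer's theorem, since the leading binary digit of $2n$ occurs in none of $n-i,n-j,n-l$. Hence $W$ is an integer.

Let $\beta=\operatorname{ord}_p\gcd(i,j,l)$. For $a\in\{i,j,l\}$, the number $(n-a)C/2n$ is a multinomial coefficient or zero. So $aC/2n$ is an integer, and
$$\operatorname{ord}_pW(i,j,l)\ge\operatorname{ord}_pn-\beta.\tag{9}$$

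Next, $W$ is a rational function of $i,j,l$, homogeneous of degree zero, multiplied by
$$\frac{(2n)!}{(n!)^3}\prod_{a\in\{i,j,l\}}\frac{(n+a)!}{a!\,(n-a)!}.$$
The factorial arguments are multiples of $p^\beta$, and they sum to $6n$ in both numerator and denominator. For such an argument $b$, the integer $(pb)!/(p^bb!)$ is congruent modulo $p^{\beta+1}$ to $\omega^{b/p^\beta}$, where $\omega$ is the product of the units modulo $p^{\beta+1}$. The powers of $p$ and of $\omega$ cancel, so
$$W(pi,pj,pl)\in W(i,j,l)\,\big(1+p^{\beta+1}\mathbb Z_{(p)}\big).\tag{10}$$
The ghost congruences follow from (9) for monomials that are not $p$th powers, and from (9) and (10) for the others. ∎

For the prime 3 we need one more digit.

**Lemma 9.** *Let $p$ be odd, and put $Q_b=[f_b+f_3]-[f_b]-[f_3]$ for $b=1,2$. Then*
$$(f_3Y_{p^s}^{(3)})_s\approx[f_3]-Q_1-Q_2 .$$

**Proof.** The initial terms agree. Let $n=p^s$, and let $W^*(i,j,l)$ be a coefficient of the difference of the two sides. We must show that $p^{s+1}$ divides $W^*(i,j,l)$ when $s\ge1$ and $\beta=0$, and that
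$$W^*(pi,pj,pl)\equiv W^*(i,j,l)\pmod{p^{s+2}}$$
in all cases. Both sides of the lemma are divisible by $f_3$, so we may assume $l\ge1$.

If $i=j=0$, then $W^*=\binom{2n-1}{n}^2-1$. Replacing $n$ by $pn$ multiplies $\binom{2n-1}n^2$ by
$$\prod_{0<t<pn,\ p\nmid t}\Big(1+\frac{pn}t\Big)\Big(1+\frac{pn}{pn-t}\Big)\equiv1\pmod{(pn)^2}.$$

If $i,j\ge1$, then $W^*=W$. Name the indices $a,b,c$ so that $\operatorname{ord}_pa=\beta$. In $C=\binom{2n}{n-a}\binom{n+a}{n-b}$, the first factor has order at least $s-\beta$. The second is divisible by $p$, because $n-b$ and $n-c$ are less than $p^s$ and their sum is not. So $\operatorname{ord}_pW\ge s+1-\beta$, and (10) finishes this case.

By symmetry, it remains to consider $i=0<j<n$. Here
$$W^*=\binom nj(1-w),\qquad w=\binom{2n-1}n\binom{n+j}j\binom{n+l}l\frac{(j-n)\,l}{(n+j)(n+l)}.$$
We have $w\equiv1\pmod p$ and $\operatorname{ord}_p\binom nj=s-\beta\ge1$, which gives the first assertion. Multiplying the indices by $p$ changes $\binom nj$ by a multiple of $pn$, since $[1+y]$ is a ghost sequence. It multiplies $w$ by factors of the form $1+pn/t$ with $p\nmid t$. This gives the second assertion. ∎

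## 5. A second vertex of degree three

We now perform a universal calculation, which Section 6 will interpret at a second vertex. Let $u=(u_{il})$ be a $3\times3$ matrix with zero row and column sums, whose four upper left entries are variables. Its indices are read modulo 3. Let
$$\mathcal U=\mathbb Z_{(p)}[u_{11},u_{12},u_{21},u_{22},\kappa_1,\kappa_2,\kappa_3,c_1,c_2,c_3],\qquad\Delta=u_{11}u_{22}-u_{12}u_{21}.$$
A cyclic permutation of the rows of $u$ preserves $\Delta$. With $e=e(y)$, put
$$\ell_i=\sum_lu_{i+1,l}\,u_{i+2,l}\,y_l,\qquad\varphi_i=\kappa_ie+\ell_i,\qquad P_i=u_{i1}y_1-u_{i2}y_2.$$
Then $P_1+P_2+P_3=0$, and direct expansion gives
$$(y_1+y_2)\ell_i-u_{i+1,3}\,u_{i+2,3}\,e=P_{i+1}P_{i+2}.\tag{11}$$
For a homogeneous polynomial $Y$ of degree $n-1$ in three variables, define
$$T(Y)=\big\langle e^{n-1}Y(\varphi_1,\varphi_2,\varphi_3)\big|_{y=x''+c}\big\rangle_{x''}^{n-1}\in\mathcal U.$$

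Work in $\mathcal U_{(p)}((y_1))((y_2))((y_3))$. Let $\rho_2(R)$ be the coefficient of $(y_1y_2)^{-1}$ in $\Delta R/(P_1P_2)$, and let $\rho_3(R)$ be the coefficient of $(y_1y_2y_3)^{-1}$ in $\Delta R/(e\varphi_3)$. By (11) and the definition of $\Delta$,
$$\frac{\partial}{\partial y_3}\log\frac e{\varphi_3}=\frac{P_1P_2}{e\varphi_3},\qquad\frac{\partial}{\partial y_2}\log\frac{P_1}{P_2}=\frac{\Delta y_1}{P_1P_2}.$$
Thus $\rho_2$ and $\rho_3$ are composites of the operations of Lemma 5(a), and they preserve ghost sequences and negligible sequences. The same is true after setting $\kappa=0$.

**Lemma 10.** *Suppose $Y_s$ is homogeneous of degree $mp^s-1$, and $(f_bY_s)_s$ is a ghost sequence for some $b\in\{1,2,3\}$. Then $(\Delta T(Y_s))_s$ is a ghost sequence.*

**Proof.** By symmetry take $b=3$. Let $n=mp^s$ and $Q=(f_3Y_s)_s$, and put
$$Z_{l,s}=\sum_{0\le a<n}\binom{n-1+a}a(c_l/y_l)^a.$$
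This is $(1-c_l/y_l)^{-n}$ truncated below degree $n$, so $Z_l$ is a ghost sequence. The polynomial $e^{n-1}Y_s(\varphi)$ has degree at most $2n-2$ in each $y_l$. The binomial theorem therefore gives
$$(\Delta T(Y_s))_s=\rho_3\big([e/y_1y_2y_3]^m\,Q(\varphi)\,Z_1Z_2Z_3\big).\tag{12}$$
The right side is a ghost sequence. ∎

**Lemma 11.** *Let $p$ be odd, and put $E_l=[u_{1,l}u_{2,l+1}]-[u_{1,l+1}u_{2,l}]$. Then*
$$\big(\Delta T(Y_{p^s}^{(3)})\big)_s\approx4[\Delta]-E_1-E_2-E_3.$$

**Proof.** Write $n=p^s$ and $Y_s=Y_n^{(3)}$, and use (12) with $m=1$.

*Step 1: we may set $c=\kappa=0$.* The sequence $Z'_l=Z_l-1$ has initial term $0$. By (1),
$$[e]Z_1Z_2Z_3\approx[e]+\tilde e\,(Z_1'+Z_2'+Z_3').$$
The contribution of $\tilde eZ'_l$ to the $s$th term of (12) is
$$\Delta\,\big\langle e(y_1^n,y_2^n,y_3^n)\,Z'_{l,s}\,Y_s(\varphi)/e\big\rangle_y^{n-1}.$$
Now $Y_s(\varphi)=Y_s(\ell)+eH$ for a polynomial $H$. The part involving $Y_s(\ell)$ contributes nothing, since its total degree in $y$ is less than $3n-3$. The part involving $H$ contributes nothing, since each monomial of $e(y_1^n,y_2^n,y_3^n)$ contains $y_j^n$ for some $j\ne l$. What remains is $\Delta\langle e^{n-1}Y_s(\varphi)\rangle_y^{n-1}$, and by degree only $Y_s(\ell)$ contributes to it.

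From now on $\kappa=0$. By Lemma 9, we must compute
$$\rho_3\big([e/y_1y_2y_3]\,([\ell_3]-Q_1(\ell)-Q_2(\ell))\big).$$

*Step 2: the contributions of $Q_1$ and $Q_2$ are negligible.* Consider $Q_2$, and let $Y'=Q_{2,s}/f_3$. As $Q_2$ has initial term $0$, we may replace $[e]$ by $\tilde e$. The $s$th term becomes
$$\Delta\big\langle e(y_1^n,y_2^n,y_3^n)\,Y'(\ell)/e\big\rangle_y^{n-1}.$$
Since $1/e$ is a power series in $y_3$, only the monomial $y_1^ny_2^n$ contributes.

Divide $Y'(\ell)$ by $e$ as a polynomial in $y_3$. The quotient has degree less than $n-1$. By (11), the remainder is $Y'(P_2P_3,P_1P_3,P_1P_2)/(y_1+y_2)^{n-1}$. As $n$ is odd, the coefficient of $y_3^{n-1}$ in $1/e$ is $(y_1+y_2)^{n-1}/(y_1y_2)^n$. Hence the term equals
$$\Delta\big\langle Y'(P_2P_3,P_1P_3,P_1P_2)\big\rangle^{n-1}_{y_1,y_2}=-\Delta\Big\langle P_1^n\,\frac{P_1^n+P_2^n+P_3^n}{P_1P_2}\Big\rangle_{y_1,y_2}^{n-1}.$$
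These terms form the sequence $-\rho_2\big([P_1/y_1y_2]\sum_i[P_i]\big)$. As $\sum_i[P_i]$ has initial term $0$, we may replace $[P_1]$ by $\tilde P_1$. The displayed fraction is a polynomial, and every monomial of $\sigma^sP_1$ contains $y_1^n$ or $y_2^n$. So the result is zero. The argument for $Q_1$ is the same, with $P_2^n$ in place of the factor $P_1^n$.

*Step 3: the main term.* Write $\lambda_l=u_{1l}u_{2l}$, so that $\ell_3=\sum\lambda_ly_l$. Lemma 5(c), in the variable $y_3$, gives
$$\rho_3\Big(\Big[\frac{e\ell_3}{y_1y_2y_3}\Big]\Big)\approx\rho_2\Big(2\Big[\frac{P_1P_2}{y_1y_2}\Big]-\Big[\frac{(y_1+y_2)(\lambda_1y_1+\lambda_2y_2)}{y_1y_2}\Big]+[\lambda_3]\Big).$$
By homogeneity we may set $y_1=1$, and then $\rho_2(R)=R^-(u_{22}/u_{21})-R^-(u_{12}/u_{11})$.

The constant $[\lambda_3]$ contributes $0$. By Lemma 5(c), the first bracket contributes $2[\Delta]-E_1$ before it is doubled. For the second bracket, Lemma 5(b) gives
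$$R^-(w)\approx[\lambda_1][w+1]+[\lambda_1w+\lambda_2]-[\lambda_1w]$$
up to terms independent of $w$. The values of this expression at the two points are
$$-[u_{11}u_{23}]-[u_{13}u_{22}]-[u_{11}u_{22}]\quad\text{and}\quad-[u_{13}u_{21}]-[u_{12}u_{23}]-[u_{12}u_{21}].$$
Their difference is $E_2+E_3-E_1$. The total is $2(2[\Delta]-E_1)-(E_2+E_3-E_1)$, as required. ∎

**Lemma 12.** *Let $p=3$. There are a linear form $L(u)$ and homogeneous polynomials $\Xi_s(u)$ of degree $3^s-2$, with $\Xi_0=0$, such that $\Delta\Xi$ is a ghost sequence and*
$$\Big(\Delta\sum_{b=1}^3T(Y_{3^s}^{(b)})\Big)_s\approx3[\Delta]-[L]\,\Delta\Xi .$$

**Proof.** Apply Lemma 11 to the three cyclic permutations of the rows. Up to a negligible sequence, the left side is $12[\Delta]-\theta([u])$, where
$$\theta(u)=\sum_{i,l}(u_{i,l}u_{i+1,l+1}-u_{i,l+1}u_{i+1,l}).$$
Here $\theta$ is a quadratic form in nine independent entries, and $[u]$ is the matrix of sequences $[u_{il}]$.

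The matrix $\tilde u$ has zero row and column sums, so $\theta(\tilde u)=9\tilde\Delta\approx9[\Delta]$. The partial derivatives of $\theta$ are
$$u_{i+1,l+1}+u_{i-1,l-1}-u_{i+1,l-1}-u_{i-1,l+1}.$$
If $v_1+v_2+v_3=0$, then $v_{i+1}-v_{i-1}$ is independent of $i$ modulo 3. So on our matrix all nine derivatives are congruent modulo 3 to one linear form $L$. Expand $\theta([u])$ about $\tilde u$. The differences $[u_{il}]-\tilde u_{il}$ have initial term $0$, so their products and their multiples by 3 are negligible. We obtain
$$\theta([u])\approx9[\Delta]+[L]\,\Sigma,\qquad\Sigma=\sum_{i,l}[u_{il}].$$

Let $\psi$ be the homomorphism $u_{il}\mapsto v_iw_l$, where $v_1,v_2,w_1,w_2$ are new variables and $\sum v_i=\sum w_l=0$. Its kernel is $(\Delta)$. It maps the monomials not divisible by $u_{12}u_{21}$ bijectively onto the monomials with equal degrees in $v$ and $w$. The inverse bijection extends to a linear map $\iota$ that commutes with $\sigma$.

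By (1), $\psi\Sigma=(\sum[v_i])(\sum[w_l])$ is negligible, and hence so is $\iota\psi\Sigma$. Define $\Xi$ by $\Delta\Xi=\Sigma-\iota\psi\Sigma$. Then $\Delta\Xi\approx\Sigma$, which proves the lemma. ∎

## 6. Proofs of Theorems 1 and 2

Both theorems follow from the next statement.

**Proposition 13.** *Let $G$ be logarithmic. There is a series $B$ with constant term 1, whose reciprocal has $j$th coefficient divisible by $p^{j-1}$ for $j\geq1$, such that $B\Lambda$ contains $B_{f_0f_3}$, $A_p$, and $\sum_s3a_G(mp^s)t^s$ for every $m\ge1$.*

**Proof.** Suppose first that $G=K_4$. By (7), (8) and symmetry,
$$a_G(n)=\langle f_0^{n-1}Y_n^{(3)}(f)\rangle^{n-1}.$$
Lemmas 7 and 8 apply with $g=f_0f_3$, which is nonzero modulo $p$.

Now let $G\ne K_4$, so that $h\ge4$. Since $\sum_v(4-\deg v)=4$, at least four vertices have degree three. They are not pairwise adjacent. Choose two nonadjacent ones, with edge variables $x'$ and $x''$, and let $x$ denote the remaining $M=2h-6$ variables.

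*A determinantal description.* Orient the six edges away from the two vertices. Choose a basis of the integer cycle lattice, and let $w_e\in\mathbb Z^h$ list the coefficients of the edge $e$ in the basis cycles. Then $\Psi_G=\det\sum_ex_ew_ew_e^{\mathsf T}$ [BEK], and the three vectors at each chosen vertex sum to zero. Writing
$$C(y)=\begin{pmatrix}y_1+y_3&y_3\\y_3&y_2+y_3\end{pmatrix},\qquad\det C(y)=e(y),$$
we have
$$\Psi_G=\det\big(X+V\,(C(x')\oplus C(x''))\,V^{\mathsf T}\big).$$
Here $X$ is a symmetric matrix of linear forms in $x$, and $V$ is an $h\times4$ integer matrix.

Add independent new variables $z$ to the entries of $V$, and symmetrically to those of $X$. Call the resulting determinant $\Psi$. Let $\mathcal A=\mathbb Z_{(p)}[x,z]$ and $K=\mathcal A_{(p)}$, and put
$$\Gamma=V^{\mathsf T}X^{-1}V,\qquad\delta=\det X\det\Gamma,\qquad\Gamma^{-1}=\begin{pmatrix}C(\kappa)&U\\U^{\mathsf T}&C(c)\end{pmatrix}.$$
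The last equation defines $\kappa$, $c$ and $U$. Since $X$ and $V$ are generic, $\det X$, $\delta$ and $\det U$ are units of $K$. Moreover $\delta$ is the determinant of $\left(\begin{smallmatrix}X&V\\V^{\mathsf T}&0\end{smallmatrix}\right)$, and $-\Gamma^{-1}$ is a block of the inverse of this matrix. So $\delta\in\mathcal A$, and the entries of $\delta U$ are homogeneous polynomials of degree $h-3$ in the entries of $X$.

Put $\beta_1=(0,1)^{\mathsf T}$, $\beta_2=(-1,0)^{\mathsf T}$, $\beta_3=(1,-1)^{\mathsf T}$ and $u_{il}=\beta_i^{\mathsf T}U\beta_l$. This defines a homomorphism $\mathcal U\to K$ with $\Delta\mapsto\det U$. We have
$$\operatorname{adj}C(y)=\sum_ly_l\beta_l\beta_l^{\mathsf T},\qquad y_i=-\beta_{i+1}^{\mathsf T}C(y)\beta_{i+2}.$$
Hence $-U\operatorname{adj}C(y)U^{\mathsf T}=C(\ell)$. With $y=x''+c$, taking a Schur complement gives
$$\Psi=\delta\det\big(\Gamma^{-1}+C(x')\oplus C(x'')\big)=\delta\,e(y)\;e\big(x'+\varphi/e(y)\big).$$
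Thus $\Psi$ has the form (5), with $f_0=\delta e(y)\neq 0$ and $f_i=\delta\varphi_i$. By (5), $f_0$ and the $2f_i$ lie in $\mathcal A[x'']$. The $f_i$ also lie in $K[x'']$, so they lie in $\mathcal A[x'']$. At $z=0$ they become the polynomials of $G$.

For $Y$ homogeneous of degree $n-1$, put
$$J(Y)=\langle f_0^{n-1}Y(f)\rangle_{x''}^{n-1}=\delta^{2n-2}T(Y)\in\mathcal A,\qquad g=\delta^2\Delta=\det(\delta U).$$
Then $g$ is nonzero modulo $p$, and $\bar g$ is homogeneous of degree $M$ or zero. We take $B=B_{\bar g}$. Lemma 7(a) gives the assertion about $1/B$.

*The three series.* Since $gJ(Y)=\delta^{2n}\Delta T(Y)$, Lemma 10 shows that $(gJ(Y_s))_s$ is a ghost sequence whenever its hypothesis holds. Taking $Y_s=f_3^{p^s-1}$ in Lemma 7(b) gives $B_{f_0f_3}\in B\Lambda$. By (7) and (8),
$$3a_G(n)=\sum_{b=1}^3\Big\langle\overline{J(Y_n^{(b)})}\Big\rangle_x^{n-1}.\tag{13}$$
So Lemma 8 gives $\sum_s3a_G(mp^s)t^s\in B\Lambda$. If $p\ne3$, then also $A_p\in B\Lambda$.

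Finally let $p=3$ and $n=3^s$. Map the relation of Lemma 12 to $K$ and multiply it by $[\delta]^2$. The last term becomes $[L^*]\,g\,\Xi(\delta u)$, where $L^*=L(\delta u)\in\mathcal A$. The ghost sequence $g\,\Xi(\delta u)$ has initial term $0$, so we may replace $[L^*]$ by $(\sigma^sL^*)_s$. Thus the polynomials
$$H_s=\sum_bJ(Y_n^{(b)})+(\sigma^sL^*)\,\Xi_s(\delta u)$$
satisfy $gH\approx3[g]$. It follows that $H_s/3\in\mathcal A$, and that $gH/3$ is a ghost sequence.

At $z=0$, the polynomial $L^*$ is homogeneous of degree $h-3\ge1$ in $x$, or zero. Every monomial of $\sigma^s\overline{L^*}$ therefore contains the $n$th power of a variable. By (13),
$$\langle\bar H_s/3\rangle^{n-1}=a_G(n).$$
Lemma 7(b) now gives $A_3\in B\Lambda$. ∎

**Proof of Theorem 1.** By Proposition 13, $A_p$ has coefficients in $\mathbb Z_{(p)}$. The quotients $A_p/B$ and $B_{f_0f_3}/B$ lie in $\Lambda$ and have constant term 1. So (2) gives $\pi_k(A_p)\equiv\pi_k(B_{f_0f_3})\pmod{p^k}$, and (6) completes the proof. ∎

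**Proof of Theorem 2.** The integrality of $3a_G(n)$ follows from (7), (8) and Lemma 8; for $G\neq K_4$ it can be read from (13). As $A_p/B$ is a unit of $\Lambda$, the divisibility of the coefficients of $1/B$ passes to $1/A_p$. Also
$$A_p^{-1}\sum_s3a_G(mp^s)t^s\in\Lambda,$$
which is the stated congruence.

Let $\mathcal L(t)=\sum a_G(n)t^n/n$. For $p\ne3$, the congruences say that
$$\mathcal L(t)+\sum_{j\ge1}\frac{\gamma_j}{p^j}\,\mathcal L(t^{p^j})\in t+t^2\mathbb Z_{(p)}[[t]],$$
and each $p\cdot\gamma_j/p^j$ lies in $\mathbb Z_{(p)}$. Under these two conditions, Hazewinkel's functional equation lemma [Ha, §2.2] states that $\mathcal L^{-1}(\mathcal L(t_1)+\mathcal L(t_2))$ has coefficients in $\mathbb Z_{(p)}$. This holds for every $p\ne3$, so the coefficients lie in $\mathbb Z[1/3]$. ∎

## 7. Proof of Theorem 3

Write $\nu=D/4$ and $I_G(\nu)=\mathcal P_G(4\nu)$, and let $\Phi=\Psi_G^2/(x_1\cdots x_N)$. The next lemma was described by Panzer [P2], in connection with his work with Brown. Its constant $\mathcal H$ is the Hepp bound [P1]. We include a proof for completeness.

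**Lemma 14.** *The function $I_G$ extends meromorphically to $\mathbb C$. There is a constant $\mathcal H>0$ such that, for all integers $r\ge0$,*
$$\lim_{\nu\to-r}(\nu+r)^{N-1}I_G(\nu)=\mathcal H\,d_G(r).$$

**Proof.** Divide the projective domain into sectors according to the ordering of the variables. In one sector, scale the largest variable to 1 and write the $i$th smallest as $y_i\cdots y_{N-1}$, with $y\in(0,1]^{N-1}$. Let $\gamma_i$ consist of the first $i$ edges. The greedy spanning tree supplies the dominant monomial of $\Psi_G$, so
$$\Phi=P(y)^2\prod_iy_i^{-\omega_i},\qquad\omega_i=i-2h(\gamma_i)\ge1,\tag{14}$$
where $P$ is a polynomial with nonnegative coefficients and constant term 1. The sector contributes
$$\int_{[0,1]^{N-1}}P^{-2\nu}\prod_iy_i^{\nu\omega_i-1}\,dy.$$

Integration by parts continues this integral meromorphically. In each variable, integration against $y^{\lambda-1}$ has a simple pole at $\lambda=-k$, whose residue is the $k$th Taylor coefficient. So the sector contributes to the limit $\prod_i\omega_i^{-1}$ times the coefficient of $\prod_iy_i^{r\omega_i}$ in $P^{2r}$. That coefficient is the constant term of $\Phi^r$, which is $d_G(r)$. Summing over the sectors proves the lemma. ∎

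Suppose that $I_G$ and $I_{G'}$ agree at infinitely many positive points. We claim that they are identical. If infinitely many of the points lie in a bounded set, this follows from meromorphy. So assume that the points are unbounded.

Put $\phi(\xi)=\log\Phi(e^{\xi_1},\dots,e^{\xi_{N-1}},1)$. This real analytic function tends to $+\infty$ with $|\xi|$, by (14). Its Hessian is twice a covariance matrix of the exponent vectors of $\Psi_G$, taken with positive weights. A null direction would make $\phi$ affine along a line, so the Hessian is positive definite. Let $\phi_0=\phi(\xi_0)$ be the minimum.

For a unit vector $\eta$, consider
$$w=\operatorname{sign}(R)\sqrt{\phi(\xi_0+R\eta)-\phi_0}.$$
This is analytic in $(R,\eta)$, has positive derivative in $R$, and maps $\mathbb R$ onto $\mathbb R$ for each $\eta$. Its inverse $R(w,\eta)$ is therefore analytic. In polar coordinates, the volume of $\{\phi\le\phi_0+w^2\}$ for $w\geq0$ is
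$$\mathcal V(w)=\frac1{N-1}\int_{S^{N-2}}R(w,\eta)^{N-1}\,d\eta,$$
and this formula defines a nonzero analytic function on all of $\mathbb R$. Write $\sum_j\mathcal V_jw^j$ for its Taylor series at $0$. Watson's lemma gives, as $\nu\to\infty$,
$$I_G(\nu)=e^{-\nu\phi_0}\int_0^\infty e^{-\nu w^2}\mathcal V'(w)\,dw\ \sim\ e^{-\nu\phi_0}\sum_j\Gamma(1+j/2)\,\mathcal V_j\,\nu^{-j/2}.$$
The values of $I_G$ on an unbounded set therefore determine $\phi_0$ and all the $\mathcal V_j$. By analyticity they determine $\mathcal V$, and hence $I_G$. This proves the claim.

Since $d_G(0)=1$, Lemma 14 recovers $N$ and $\mathcal H$ from the pole of $I_G$ at $0$. It then recovers every $d_G(r)$. Thus $d_G=d_{G'}$, and Theorem 1 shows that the two graphs have the same $c_2$ invariant at every prime power. ∎

## 8. Conclusion

The Martin invariants are defined by a recursion on transitions, with no reference to a field. Theorem 1 shows that $k$ of them, those of $F^{[p-1]},F^{[p^2-1]},\dots,F^{[p^k-1]}$, give the number of zeros of $\Psi_{F-v}$ over $\mathbb F_{p^k}$ modulo $p^{3k}$. No prime is excluded, and no smoothness or ordinariness hypothesis is needed.

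Two questions remain. Theorem 3 proves the analogue of [BS, Conjecture 5] for all primitive graphs at once in every dimension outside a countable set. It does not show that $D=4$ lies outside that set, so the original conjecture is not settled. By Theorem 1, its $\phi^4$ case would follow at all prime powers from the conjecture of Panzer and Yeats that equal periods force equal Martin sequences. Second, at the prime 3 we have divided the congruences of Theorem 2 by 3 only for $m=1$. Doing so for all $m$ would show that the formal group law is defined over $\mathbb Z$.

## References

[Ax] J. Ax, Zeroes of polynomials over finite fields, *Amer. J. Math.* 86 (1964), 255–261.

[BEK] S. Bloch, H. Esnault and D. Kreimer, On motives associated to graph polynomials, *Comm. Math. Phys.* 267 (2006), 181–225.

[BG] A. Bouchet and L. Ghier, Connectivity and $\beta$-invariants of isotropic systems and 4-regular graphs, *Discrete Math.* 161 (1996), 25–44.

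[BS] F. Brown and O. Schnetz, A K3 in $\phi^4$, *Duke Math. J.* 161 (2012), 1817–1862; arXiv:1006.4064.

[EY] M. S. Esipova and K. Yeats, A result on the $c_2$ invariant for powers of primes, arXiv:2206.06835.

[Ha] M. Hazewinkel, *Formal Groups and Applications*, Academic Press, 1978.

[LV] M. Las Vergnas, Le polynôme de Martin d'un graphe eulérien, *Ann. Discrete Math.* 17 (1983), 397–411.

[Ma] P. Martin, *Énumérations eulériennes dans les multigraphes et invariants de Tutte–Grothendieck*, thesis, Grenoble, 1977.

[MV] A. Mellit and M. Vlasenko, Dwork's congruences for the constant terms of powers of a Laurent polynomial, *Int. J. Number Theory* 12 (2016), 313–321.

[P1] E. Panzer, Hepp's bound for Feynman graphs and matroids, arXiv:1908.09820.

[P2] E. Panzer, Combinatorial Feynman rules, lecture at the Mainz Institute for Theoretical Physics, 26 September 2025.

[PY] E. Panzer and K. Yeats, Feynman symmetries of the Martin and $c_2$ invariants of regular graphs, *Combinatorial Theory* 5(1) (2025), #10; arXiv:2304.05299.

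[S1] O. Schnetz, Quantum periods: a census of $\phi^4$-transcendentals, *Commun. Number Theory Phys.* 4 (2010), 1–47.

[S2] O. Schnetz, Quantum field theory over $\mathbb F_q$, *Electron. J. Combin.* 18 (2011), #P102.

[St] J. Stienstra, Formal group laws arising from algebraic varieties, *Amer. J. Math.* 109 (1987), 907–925.

[Tr] L. Traldi, The transition matroid of a 4-regular graph: an introduction, *European J. Combin.* 50 (2015), 180–207.

[V1] M. Vlasenko, Higher Hasse–Witt matrices, *Indag. Math.* 29 (2018), 1411–1424.

[V2] M. Vlasenko, Formal groups and congruences, *Trans. Amer. Math. Soc.* 371 (2019), 883–902.
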